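\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bv}{\mathbf v}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[The stochastic complex Ginzburg--Landau equation]{The stochastic complex Ginzburg--Landau equation with strong dispersion in critical spaces}
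\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the renormalized equation $\partial_tu=(\mu+\ii)\Delta u+\nu(1-|u|^2)u+\xi$ on the three-dimensional torus, where $\xi$ is space-time white noise and $\re\nu>0$. Global well-posedness was known for $\mu>1/(2\sqrt2)$. We prove it for every $\mu>0$ when $\arg\nu\ge-\pi/3$, which includes the stochastic Gross--Pitaevskii equation with arbitrarily weak damping, and we lower the threshold for every other $\nu$. The initial data may lie in the scaling-critical spaces $B^{3/q-1}_{q,p}$ with $q<9$ and $p<\infty$. The solutions obey bounds independent of the data, and their laws converge exponentially fast to a unique invariant measure.
\end{abstract}

\keywords{Stochastic complex Ginzburg--Landau equation, singular SPDEs, global well-posedness, critical spaces, energy estimates, Liouville theorem, exponential mixing}
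\subjclass[2020]{Primary: 60H17; Secondary: 35Q56, 35B53, 60L40}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The complex Ginzburg--Landau equation is the basic amplitude equation for oscillatory media \cite{AK02}. It lies between the gradient flow of the Ginzburg--Landau energy and the Hamiltonian flow of the same energy, which is the cubic Schr\"odinger equation. With an additive white noise, it contains the stochastic Gross--Pitaevskii equation, a model for Bose gases at positive temperature. In that application the damping is much weaker than the dispersion \cite{BBD08}.

Let $\T^3=(\R/\mathbb Z)^3$. The equation studied here is
\begin{equation}\label{eq:CGL}\tag{sCGL}
\begin{cases}
\partial_tu=(\mu+\ii)\Delta u+\nu(1-|u|^2)u+\xi&\text{in }(0,\infty)\times\T^3,\\
u(0)=u_0&\text{in }\T^3.
\end{cases}
\end{equation}
The parameter $\mu>0$ is the ratio of diffusion to dispersion, and $\nu\in\mathbb C$ has positive real part. The Schr\"odinger part is defocusing if $\im\nu>0$ and focusing if $\im\nu<0$. The Gross--Pitaevskii case is that in which $\nu$ is a positive multiple of $\mu+\ii$. Finally, $\xi$ is a complex space-time white noise on $\R\times\T^3$.

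Solutions of \eqref{eq:CGL} are distributions, so the cubic term has to be renormalized. Fix a real, even $\chi\in C_c^\infty(\R^3)$, supported in the unit ball, with $\chi(0)=1$, and put $\xi_\e=\chi(\e D)\xi$. Then \eqref{eq:CGL} is understood as the limit of
\begin{equation}\label{eq:reg}
\partial_tu_\e=(\mu+\ii)\Delta u_\e+\nu(1-|u_\e|^2)u_\e+C_\e u_\e+\xi_\e
\end{equation}
as $\e\downarrow0$, with the constants $C_\e$ of Section~\ref{sec:renorm}.

\subsection{Overview of previous results}

Hoshino, Inahama and Naganuma \cite{HIN17} constructed this limit locally in time for all $\mu>0$. Hoshino \cite{Hos18} proved that it is global, for data in $B^{-2/3+\delta}_{\infty,\infty}$, provided that
\begin{equation}\label{eq:hoshino}
\mu>\frac1{2\sqrt2}.
\end{equation}
He adapted the $L^m$-estimates of Mourrat and Weber \cite{MW17} for the $\Phi^4_3$ model. The operator $(\mu+\ii)\Delta$ dissipates the $L^m$-norm only if $\mu\ge(m-2)/(2\sqrt{m-1})$, while scaling requires $m>3$. This is the origin of \eqref{eq:hoshino}. The maximum principle used in \cite{MoW20} is not available either. To our knowledge, global well-posedness without \eqref{eq:hoshino} has remained open. In two dimensions, Trenberth \cite{Tre19} works under a similar restriction, which Matsuda \cite{Mat20} removed for the cubic equation.

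Without noise, more is known. Estimates in $H^1$ give global smooth solutions whenever $\arg(\mu+\ii)-\arg\nu<5\pi/6$; see Doering, Gibbon and Levermore \cite{DGL94} and Ginibre and Velo \cite{GV}. Some restriction is expected to be necessary, since the computations in \cite{PS01} show self-similar blow-up near the focusing Schr\"odinger equation.

We prove global well-posedness of \eqref{eq:CGL} on an open set of parameters that contains both of these regions together with their boundaries. The strategy comes from the work of Butori, Evangelopoulos-Ntemiris, Marino and Orteu-Capdevila \cite{BEMO26} on the stochastic Landau--Lifshitz--Baryakhtar equation (see also \cite{BCG26}). They solve locally in $B^{d/q-1}_{q,p}$ and show that the solution enters a subcritical class at once. There they exclude blow-up by the Ginzburg--Landau energy, to which the Hamiltonian part of their equation does not contribute.

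In our problem the energy is infinite at all positive times. We therefore apply it to the limit obtained by magnifying a large value of the solution, in which the noise has disappeared. The principle that large fields in a subcritical singular equation are governed by the noiseless equation is developed for the heat operator by Chevyrev and Gubinelli \cite{CG25}. The passage from a Liouville theorem to a universal bound follows Pol\'a\v cik, Quittner and Souplet \cite{PQS07}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the Besov estimates and the probabilistic input from \cite{HIN17}, defines solutions, and discusses scaling. Section~\ref{sec:main} contains the statements. In Section~\ref{sec:proofs} we prove the Liouville theorem, then local and global well-posedness, and finally exponential mixing.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

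Throughout, $a=\mu+\ii$, and we fix
\begin{equation}\label{eq:param}
6<q<9,\qquad 1\le p<\infty,\qquad 0<\kappa<\tfrac16-\tfrac1q.
\end{equation}
In particular $\kappa<1/18$. We put
\[
\rho=1-\tfrac3q\in(\tfrac12,\tfrac23),\qquad \alpha_1=\tfrac12+2\kappa,\qquad \alpha_2=1+2\kappa.
\]
Constants, including those implicit in $\lesssim$, may depend on $\mu,\nu,q,p,\kappa$. We write
\[
\mathcal L=\partial_t-a\Delta+1,\qquad P_t=e^{t(a\Delta-1)},\qquad \cI f(t)=\int_0^tP_{t-s}f(s)\,ds.
\]
Let $N(z)=-\nu|z|^2z$, and let $\mathsf T$ be the symmetric $\R$-trilinear map with $\mathsf T(z,z,z)=N(z)$. If $V$ takes values in the $\R$-linear maps of $\mathbb C$, then $P_tV$ is defined by $(P_tV)z=P_t(Vz)$.

\subsection{Function spaces}

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks on $\T^3$. We abbreviate
\[
B^\alpha_r=B^\alpha_{r,\infty},\qquad \cC^\alpha=B^\alpha_{\infty,\infty},\qquad \cB=B^{3/q-1}_{q,p}.
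\]
By \eqref{eq:param}, $\cC^{-1/2-\kappa}\hookrightarrow\cB$. In Bony's decomposition $fg=f\prec g+f\odot g+f\succ g$, the three terms collect the products $\Delta_if\,\Delta_jg$ with $i\le j-2$, $|i-j|\le1$ and $i\ge j+2$, respectively. We set
\[
\com(f,g,h)=f\odot(g\succ h)-(f\odot g)h.
\]
The following estimates can be found in \cite{BCD11}, \cite{GIP15} and \cite[Appendix~A]{MW17}. If $1/r=1/r_1+1/r_2\le1$, then
\begin{equation}\label{eq:para}
\begin{aligned}
\|f\prec g\|_{B^\beta_r}&\lesssim\|f\|_{L^{r_1}}\|g\|_{B^\beta_{r_2}},\\
\|f\prec g\|_{B^{\alpha+\beta}_r}&\lesssim\|f\|_{B^\alpha_{r_1}}\|g\|_{B^\beta_{r_2}}&&(\alpha<0),\\
\|f\odot g\|_{B^{\alpha+\beta}_r}&\lesssim\|f\|_{B^\alpha_{r_1}}\|g\|_{B^\beta_{r_2}}&&(\alpha+\beta>0).
\end{aligned}
\end{equation}
If $\gamma\in(0,1)$ and $\alpha+\beta<0<\alpha+\beta+\gamma$, then
\begin{equation}\label{eq:com}
\|\com(f,g,h)\|_{B^{\alpha+\beta+\gamma}_r}\lesssim\|f\|_{\cC^\alpha}\|g\|_{\cC^\beta}\|h\|_{B^\gamma_r}.
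\end{equation}
Since $\re a>0$, the operator $P_t$ is convolution with a complex Gaussian, and it is bounded on every $L^r$ uniformly in $t$. After smooth localization to an annulus of size $2^j$, $j\ge0$, its kernel $k_{j,t}$ on $\R^3$ satisfies
\begin{equation}\label{eq:kernel}
|k_{j,t}(y)|\lesssim e^{-c4^jt}\,2^{3j}(1+2^j|y|)^{-5}.
\end{equation}
As for the heat semigroup, it follows that for $t\le1$
\begin{equation}\label{eq:heat}
\begin{aligned}
\|P_tf\|_{B^\beta_{r,1}}&\lesssim t^{-(\beta-\alpha)/2}\|f\|_{B^\alpha_r}&&(\beta>\alpha),\\
\|P_tf-f\|_{L^r}&\lesssim t^{\alpha/2}\|f\|_{B^\alpha_r}&&(0<\alpha<2).
\end{aligned}
\end{equation}

For the local theory we use time weights in the manner of Kato \cite{Kat84}. Let $r\in\{q,\infty\}$ and $\tau>0$, and put
\[
\varpi(t)=t^{\rho/2}\quad\text{if }r=q,\qquad\qquad \varpi(t)=\tau^{1/2}\quad\text{if }r=\infty.
\]
For $f\in C((0,\tau];L^r)$ and $\alpha\in(0,2)$, let
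\[
[f]_\alpha=\sup_{0<t\le\tau}\varpi(t)\Bigl(\|f(t)\|_{L^r}+t^{\frac\alpha2}\|f(t)\|_{B^\alpha_r}+t^{\frac\alpha2}\sup_{t<t'\le\tau\wedge2t}\frac{\|f(t')-f(t)\|_{L^r}}{(t'-t)^{\alpha/2}}\Bigr).
\]
The Banach space $E^r_\tau$ consists of the pairs $v,w\in C((0,\tau];L^r)$ with
\[
\|(v,w)\|_{E^r_\tau}=[v]_{\alpha_1}+\sup_{0<t\le\tau}\varpi(t)\,t^{\alpha_2/2}\|w(t)\|_{B^{\alpha_2}_r}<\infty.
\]

\subsection{Renormalization and the notion of solution}\label{sec:renorm}

We use the paracontrolled expansion of \cite{CC18,MW17,HIN17}. Let $X_\e$, $Y_\e$ and $H_\e$ be the stationary solutions of
\[
\mathcal LX_\e=\xi_\e,\qquad \mathcal LY_\e=N(X_\e)+2\nu c_{1,\e}X_\e,\qquad \mathcal LH_\e=V_\e,
\]
where $c_{1,\e}=\E|X_\e|^2$ and
\[
V_\e z=-\nu\bigl(2(|X_\e|^2-c_{1,\e})z+X_\e^2\bar z\bigr).
\]
By the phase invariance of $\xi$, the map $\E[V_\e\odot H_\e]$ is multiplication by a complex number $c_{2,\e}$. The constant in \eqref{eq:reg} is $C_\e=2\nu c_{1,\e}-c_{2,\e}$.

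\begin{theorem}[{\cite[Section 5]{HIN17}}]\label{thm:HIN}
Let $\mu,\delta,T>0$ and $n<\infty$. Each of the following processes converges in $L^n(\Omega;C([0,T];\cC^{\alpha-\delta}))$ as $\e\downarrow0$, to a limit independent of $\chi$:
\[
\begin{array}{c|ccccccc}
&X_\e&V_\e&Y_\e&H_\e&X_\e\odot Y_\e&V_\e\odot H_\e-c_{2,\e}&V_\e\odot Y_\e-c_{2,\e}X_\e\\\hline
\alpha&-\frac12&-1&\frac12&1&0&0&-\frac12
\end{array}
\]
Here $X_\e\odot Y_\e$ stands for all resonant products of real and imaginary parts. In addition, $Y_\e$ converges in $L^n(\Omega;C^{1/8}([0,T];L^\infty))$.
\end{theorem}

In \cite{HIN17} the result is written in terms of scalar processes. The entries above are linear combinations of these processes and their conjugates.

Drop the index $\e$ for a moment, and write
\[
u=X+Y+v,\qquad \phi=Y+v,\qquad v^\sharp=v-H\succ(Y+v).
\]
Then \eqref{eq:reg} reads
\[
\mathcal Lv=V\phi+3\mathsf T(X,\phi,\phi)+N(\phi)+(1+\nu-c_2)(X+\phi).
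\]
With $Z=V\odot H-c_2$ we have $V\odot v-c_2\phi=V\odot v^\sharp+\com(V,H,\phi)+Z\phi$. Hence \eqref{eq:reg} is equivalent to
\begin{equation}\label{eq:v}
v(t)=P_tv_0+\cI\bigl[N(v)+V\succ(Y+v)+F(v,v^\sharp)\bigr](t),
\end{equation}
where $v_0=u_0-X(0)-Y(0)$ and
\begin{align*}
F(v,w)&=A_0+A_1v+A_2(v,v)+V\prec v+\com(V,H,v)+V\odot w,\\
A_2&=3\mathsf T(X+Y,\cdot,\cdot),\\
A_1&=Z+6\mathsf T(X,Y,\cdot)+3\mathsf T(Y,Y,\cdot)+1+\nu,\\
A_0&=(V\odot Y-c_2X)+V\prec Y+\com(V,H,Y)+ZY\\
&\qquad+3\mathsf T(X,Y,Y)+N(Y)+(1+\nu)(X+Y).
\end{align*}

An \emph{enhanced noise} is any tuple $\bX=(X,Y,V,H,A_0,A_1,A_2)$ of continuous functions on $[0,\infty)$ with
\[
X,A_0,A_1,A_2\in\cC^{-1/2-\kappa},\quad Y\in\cC^{1/2-\kappa},\quad V\in\cC^{-1-\kappa},\quad H\in\cC^{1-\kappa},
\]
such that $Y\in C^{1/8}_{\rm loc}([0,\infty);L^\infty)$ and $H(t)=P_tH(0)+\cI V(t)$. Enhanced noises form a vector space, which is invariant under time shifts. For a compact interval $J$, let $\|\bX\|_J$ be the sum of the corresponding norms on $J$.

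By Theorem~\ref{thm:HIN}, \eqref{eq:para} and \eqref{eq:com}, there is a random enhanced noise $\bX$, stationary in time, such that
\begin{equation}\label{eq:Xconv}
\E\|\bX\|_J^n<\infty,\qquad \E\|\bX_\e-\bX\|_J^n\to0\qquad\text{for all }n\text{ and }J.
\end{equation}
Only the term $\mathsf T(X,Y,Y)$ needs a comment. For real components $Y',Y''$ of $Y$, apply Bony's decomposition to $Y'Y''$ and use the identity $X\odot(Y'\succ Y'')=\com(X,Y',Y'')+(X\odot Y')Y''$.

\begin{definition}\label{def:sol}
Let $\bX$ be an enhanced noise and $v_0\in\cB$. A function $v$ is a \emph{solution} on $[0,T)$ if $(v,v^\sharp)\in E^q_\tau$ for every $\tau<T$, if $\|(v,v^\sharp)\|_{E^q_\tau}\to0$ as $\tau\downarrow0$, and if \eqref{eq:v} holds. Solutions starting at a later time are defined by a time shift. For the noise in \eqref{eq:Xconv} and $v_0=u_0-X(0)-Y(0)$, we call $u=X+Y+v$ a solution of \eqref{eq:CGL}.
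\end{definition}

For $\bX_\e$, this definition yields the usual mild solution $u_\e$ of \eqref{eq:reg}, which is unique in the class $t^{\rho/2}\|u_\e(t)\|_{L^q}\to0$.

\subsection{Scaling and criticality}

The map $u\mapsto\lambda^{-1}u(\lambda^{-2}t,\lambda^{-1}x)$ preserves the equation
\begin{equation}\label{eq:det}
\partial_tU=a\Delta U-\nu|U|^2U\qquad\text{on }\R^3,
\end{equation}
as well as the norms of $L^3$ and $\dot B^{3/q-1}_{q,p}$. In law, it multiplies the white noise by $\lambda^{-1/2}$. Thus $\cB$ is critical, and a solution of large amplitude $\lambda$ should resemble a solution of \eqref{eq:det} at length scale $\lambda^{-1}$.

\section{Main results}\label{sec:main}

\subsection{The admissible parameters}

An \emph{ancient solution} is a bounded continuous mild solution of \eqref{eq:det} on $(-\infty,0]\times\R^3$. Let $\mathscr G$ be the set of pairs $(\mu,\nu)$, with $\mu>0$ and $\re\nu>0$, for which the only ancient solution is zero.

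\begin{theorem}[Liouville theorem]\label{thm:liouville}
The set $\mathscr G$ is open, and it contains every pair with
\begin{equation}\label{eq:region}
\mu\ge\frac1{2\sqrt2}\qquad\text{or}\qquad\arg(\mu+\ii)-\arg\nu\le\frac{5\pi}6.
\end{equation}
\end{theorem}

If $\arg\nu\ge-\pi/3$, and in particular in the whole defocusing range, every $\mu>0$ is therefore admissible. For any other $\nu$, openness gives $\mu_*(\nu)<1/(2\sqrt2)$ such that every $\mu>\mu_*(\nu)$ is admissible. Theorem~\ref{thm:liouville} is proved in Section~\ref{sec:liouville}.

\subsection{Initial data in the critical space}

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $(\mu,\nu)\in\mathscr G$ and assume \eqref{eq:param}. Almost surely, for every $u_0\in B^{3/q-1}_{q,p}$, equation \eqref{eq:CGL} has a unique global solution, and
\[
u\in C([0,\infty);B^{3/q-1}_{q,p})\cap C((0,\infty);\cC^{-1/2-\kappa}).
\]
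There is a deterministic constant $C$ such that, for all $u_0$ and all $t>0$,
\begin{equation}\label{eq:main}
\|u(t)-X(t)-Y(t)\|_{L^\infty}\le C\Bigl(t^{-1/2}+\bigl(1+\|\bX\|_{[(t-1)_+,\,t+1]}\bigr)^8\Bigr).
\end{equation}
In particular, $\sup_{t\ge1}\E\sup_{u_0}\|u(t)\|^n_{\cC^{-1/2-\kappa}}<\infty$ for every $n<\infty$.
\end{theorem}

\begin{corollary}\label{cor:conv}
In the setting of Theorem~\ref{thm:main}, let $T>0$. The map $u_0\mapsto u$ is almost surely continuous from $\cB$ to $C([0,T];\cB)$. The solutions of \eqref{eq:reg} are global. If $u_\e(0)\to u_0$ in $\cB$ in probability, then $u_\e\to u$ in $C([0,T];\cB)$ in probability.
\end{corollary}

\begin{remark}
The spaces $B^{3/q-1}_{q,p}$ increase with $q$, so the restriction $q>6$ excludes no data. Suitable choices of $q$ and $p$ cover $H^{1/2}$, $L^3$, and each of the spaces $\cC^{-2/3+\delta}$ used in \cite{Hos18}.
\end{remark}

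For the bound \eqref{eq:main}, the assumption on the parameters is also necessary.

\begin{proposition}\label{prop:sharp}
Let $(\mu,\nu)\notin\mathscr G$. For every enhanced noise, $t^{1/2}\|v(t)\|_{L^\infty}$ is unbounded as $v$ ranges over all solutions and $t\le1$ over their intervals of existence.
\end{proposition}

We do not determine $\mathscr G$ completely, and we do not claim that solutions explode outside it. The three results above are proved in Section~\ref{sec:wp}.

\subsection{Long-time behaviour}

Let $\cP_t(u_0,\cdot)$ be the law of $u(t)$ on $\cB$.

\begin{theorem}[Exponential mixing]\label{thm:mix}
In the setting of Theorem~\ref{thm:main}, $(\cP_t)$ is a Feller semigroup with a unique invariant probability measure $\pi$. There are $c,C>0$ such that
\[
\sup_{u_0\in\cB}\|\cP_t(u_0,\cdot)-\pi\|_{\rm TV}\le Ce^{-ct},\qquad t\ge0.
\]
\end{theorem}

The proof is given in Section~\ref{sec:mix}.

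\section{Proofs}\label{sec:proofs}

\subsection{Overview and auxiliary results}

We solve \eqref{eq:v} by one fixed point argument in two spaces. The space $E^q_\tau$ accommodates critical data. The space $E^\infty_\tau$ gives an existence time of order $\|v_0\|_{L^\infty}^{-2}$, on which the noise is a small perturbation of \eqref{eq:det}. Both cases rest on the next two lemmas.

In this subsection $r\in\{q,\infty\}$, $\tau\le1$ and $K\ge1+\|\bX\|_{[0,\tau]}$. The weight $\varpi$ is nondecreasing and satisfies
\begin{equation}\label{eq:weight}
t^{\frac12-\frac3{2r}}\le\varpi(t)\le1,\qquad 0<t\le\tau.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $\alpha\in(0,2)$, $\beta,\eta\ge0$ and $n\in\{1,2,3\}$ satisfy
\[
\beta+\tfrac\alpha2<1,\qquad \eta+\tfrac{n\rho}2<1,\qquad \sigma:=1-\beta-\eta-(n-1)\bigl(\tfrac12-\tfrac3{2r}\bigr)\ge0.
\]
Suppose that $\|f(t)\|_{B^{-2\beta}_r}\le t^{-\eta}\varpi(t)^{-n}$, where the norm is that of $L^r$ if $\beta=0$. Then $[\cI f]_\alpha\lesssim\tau^\sigma$. If $r=q$, then also $\|\cI f(t)\|_{\cB}\lesssim t^{\sigma'}$, where $\sigma'=\sigma$ if $\beta>\rho/2$, and $\sigma'>0$ otherwise.
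\end{lemma}

\begin{proof}
Put $b(t)=t^{1-\beta-\eta}\varpi(t)^{-n}$. Integrating \eqref{eq:heat} in time gives
\[
\|\cI f(t)\|_{L^r}+t^{\alpha/2}\|\cI f(t)\|_{B^\alpha_r}\lesssim b(t).
\]
For $t<t'\le\tau\wedge2t$ we have
\[
\cI f(t')-\cI f(t)=(P_{t'-t}-1)\cI f(t)+\int_t^{t'}P_{t'-s}f(s)\,ds.
\]
With $\theta=(t'-t)/t\le1$, the $L^r$-norm of this expression is at most $C(\theta^{\alpha/2}+\theta^{1-\beta})b(t)\lesssim\theta^{\alpha/2}b(t)$. By \eqref{eq:weight}, $\varpi(t)b(t)\le\tau^\sigma$, which proves the first claim.

If $r=q$ and $\beta>\rho/2$, then \eqref{eq:heat} gives
\[
\|\cI f(t)\|_{B^{-\rho}_{q,1}}\lesssim\int_0^t(t-s)^{\rho/2-\beta}s^{-\eta-n\rho/2}\,ds\lesssim t^\sigma.
\]
If $\beta\le\rho/2$, repeat this computation with $\beta$ replaced by a number slightly above $\rho/2$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $\phi=v$ with $[v]_{\alpha_1}\le1$, or let $\phi=Y/K$. Then
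\[
\varpi(t)\,t^{\alpha_2/2}\bigl\|\cI[V\succ\phi](t)-H(t)\succ\phi(t)\bigr\|_{B^{\alpha_2}_r}\lesssim Kt^{(1-\kappa)/2}.
\]
\end{lemma}

\begin{proof}
Put $\delta=3\kappa/2<1/8$. In both cases $\varpi(t)\|\phi(t)\|_{L^r}\lesssim1$, and
\begin{equation}\label{eq:incr}
\varpi(s)\|\phi(s,\cdot-y)-\phi(t)\|_{L^r}\lesssim\Bigl(\frac{|y|^2+t-s}{s}\Bigr)^{\delta},\qquad 0<s\le t\le\tau.
\end{equation}
Indeed, this follows from the $L^r$-bound if the fraction exceeds one, and from the bounds on increments otherwise.

Recall that $H(t)=P_tH(0)+\cI V(t)$. By \eqref{eq:para} and \eqref{eq:heat},
\[
\|(P_tH(0))\succ\phi(t)\|_{B^{\alpha_2}_r}\lesssim Kt^{-\delta}\varpi(t)^{-1}.
\]
Next let $\phi_j=\sum_{i\le j-2}\Delta_i\phi$. Then $\cI[V\succ\phi](t)-(\cI V)(t)\succ\phi(t)=\sum_{j\ge1}D_j$, where $D_j$ has Fourier support in an annulus of size $2^j$ and
\[
D_j(x)=\int_0^t\!\int_{\R^3}k_{j,t-s}(y)\,\Delta_jV(s,x-y)\bigl(\phi_j(s,x-y)-\phi_j(t,x)\bigr)\,dy\,ds.
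\]
By \eqref{eq:kernel} and \eqref{eq:incr},
\[
\|D_j\|_{L^r}\lesssim K2^{j(1+\kappa-2\delta)}\int_0^te^{-c4^j(t-s)/2}\,\frac{ds}{s^{\delta}\varpi(s)}\lesssim\frac{K2^{-j\alpha_2}}{t^{\delta}\varpi(t)}.
\]
The claim follows because $\alpha_2/2-\delta=(1-\kappa)/2$.
\end{proof}

\subsection{Proof of the Liouville theorem}\label{sec:liouville}

When one of the inequalities in \eqref{eq:region} is strict, the localized estimates below are of the type used in \cite{GV}. The boundary cases need additional arguments.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
By parabolic regularity, an ancient solution $U$ is smooth. Each of its derivatives is bounded in terms of $\sup|U|$, locally uniformly in $(\mu,\nu)$.

\medskip\noindent\emph{Step 1: openness.}
Let $(\mu_n,\nu_n)\notin\mathscr G$ converge to $(\mu,\nu)$ with $\mu>0$ and $\re\nu>0$. After scaling and translation, there are corresponding ancient solutions with $|U_n|\le1$ and $|U_n(0,0)|\ge1/2$. A subsequence converges locally uniformly to a nonzero ancient solution. Hence $(\mu,\nu)\notin\mathscr G$.

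\medskip\noindent\emph{Step 2: the local $L^2$-estimate.}
Now let $U$ be an ancient solution. Replacing it by $|\nu|^{1/2}U(t,|a|^{1/2}x)$, we may assume that $a=e^{\ii\varphi}$ and $\nu=e^{\ii\vartheta}$, with $0<\varphi<\pi/2$ and $|\vartheta|<\pi/2$. Condition \eqref{eq:region} says that $\tan\varphi\le2\sqrt2$ or $\varphi-\vartheta\le5\pi/6$.

For $R\ge1$ let $Q_R=[-R^2,0]\times\{|x|\le R\}$. Let $\psi=\psi_R$ be the fourth power of a standard cutoff that equals one on $Q_R$ and vanishes outside $Q_{2R}$. Then $|\partial_t\psi|+|\nabla\psi|^2/\psi\lesssim R^{-2}\psi^{1/2}$. Testing \eqref{eq:det} with $\psi\bar U$ and using Young's inequality gives
\[
\iint\psi\bigl(|\nabla U|^2+|U|^4\bigr)\lesssim R^{-2}\iint\psi^{1/2}|U|^2\lesssim R^{1/2}\Bigl(\iint\psi|U|^4\Bigr)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:L2}
\iint_{Q_R}\bigl(|\nabla U|^2+|U|^4\bigr)\lesssim R.
\end{equation}

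For $m\in\{3,4\}$ put $S_m=\nabla U\cdot\nabla(|U|^{m-2}\bar U)$. This quantity vanishes where $U=0$. Elsewhere we write locally $U=\varrho e^{\ii\omega}$ and find
\begin{equation}\label{eq:S}
S_m=\varrho^{m-2}\bigl((m-1)|\nabla\varrho|^2+\varrho^2|\nabla\omega|^2+\ii(m-2)\varrho\nabla\varrho\cdot\nabla\omega\bigr).
\end{equation}

\medskip\noindent\emph{Step 3: the case $\tan\varphi\le2\sqrt2$.}
Here $\re(aS_3)\ge0$ by \eqref{eq:S}. Put $\delta_R=R^{-1}\iint_{Q_{2R}}|U|^4$. Testing with $\psi|U|\bar U$, and using H\"older's inequality and \eqref{eq:L2}, we obtain
\[
\iint\psi|U|^5\lesssim R^{-2}\iint_{Q_{2R}}|U|^3+R^{-1}\iint_{Q_{2R}}|U|^2|\nabla U|\lesssim\delta_R^{3/4}+\delta_R^{1/2}.
\]
Since $\delta_R$ is bounded, $U\in L^5((-\infty,0]\times\R^3)$. For every $R_0$, H\"older's inequality then gives $\limsup_{R\to\infty}\delta_R\lesssim\|U\|^4_{L^5(Q_{R_0}^c)}$. Thus $\delta_R\to0$, and the last display shows that $U=0$.

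\medskip\noindent\emph{Step 4: the Ginzburg--Landau energy.}
By Step~3, we may now assume that $\varphi>\pi/3$ and $\varphi-\vartheta\le5\pi/6$. Let
\[
f=|U|^2U,\qquad g=\Delta U,\qquad \mathscr E=\tfrac12|\nabla U|^2+\tfrac k4|U|^4,
\]
where $k\ge0$. Since $\partial_tU=ag-\nu f$,
\begin{equation}\label{eq:energy}
\partial_t\mathscr E+\cos\varphi\,|g|^2+k\cos\vartheta\,|f|^2=\dv\re(\partial_tU\,\nabla\bar U)+\re\bigl((ka+\bar\nu)g\bar f\bigr).
\end{equation}
We claim that there are $k>0$, $b_1>0$ and $b_2\ge0$ such that
\begin{equation}\label{eq:split}
ka+\bar\nu=b_1e^{\ii\pi/3}+b_2e^{5\ii\pi/6},\qquad b_2\le2\sqrt{k\cos\varphi\cos\vartheta},
\end{equation}
with equality in the second relation exactly when $\varphi-\vartheta=5\pi/6$.

If $\vartheta>-\pi/3$, choose $k$ with $\arg(ka+\bar\nu)=\pi/3$, and take $b_2=0$. If $\vartheta\le-\pi/3$, put
\[
s_1=\sin(\varphi-\tfrac\pi3)>0,\qquad s_2=\sin(-\vartheta-\tfrac\pi3)\ge0,\qquad k=s_1^{-2}\cos\varphi\cos\vartheta.
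\]
The first relation in \eqref{eq:split} then holds with $b_1>0$ and $b_2=ks_1+s_2$. Moreover,
\[
s_1\bigl(2\sqrt{k\cos\varphi\cos\vartheta}-b_2\bigr)=\cos\varphi\cos\vartheta-s_1s_2=\tfrac12\cos\bigl(\varphi-\vartheta-\tfrac\pi3\bigr),
\]
which proves the claim.

In the term with $b_1$ we substitute $g\bar f=\dv(\bar f\nabla U)-S_4$. Then \eqref{eq:energy} becomes $\partial_t\mathscr E+D_1+D_2=\dv J$, where $|J|\lesssim(|f|+|g|)|\nabla U|$ and
\begin{align*}
D_1&=\cos\varphi\,|g|^2+k\cos\vartheta\,|f|^2-b_2\re(e^{5\ii\pi/6}g\bar f)\ge0,\\
D_2&=b_1\re(e^{\ii\pi/3}S_4)=\tfrac12b_1\varrho^2\bigl|\sqrt3\,\nabla\varrho-\varrho\nabla\omega\bigr|^2\ge0.
\end{align*}
Multiplying by $\psi$ and using \eqref{eq:L2}, we get for every $t_0\le0$
\begin{equation}\label{eq:locen}
\int(\psi\mathscr E)(t_0)+\iint_{t<t_0}\psi(D_1+D_2)\le\frac CR+C\iint_{t<t_0}|\nabla\psi|(|f|+|g|)|\nabla U|.
\end{equation}
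If $\varphi-\vartheta<5\pi/6$, then $D_1\gtrsim|f|^2+|g|^2$. Young's inequality and \eqref{eq:L2} give $\int(\psi\mathscr E)(t_0)\lesssim1/R$, and hence $U=0$.

\medskip\noindent\emph{Step 5: the case $\varphi-\vartheta=5\pi/6$.}
Put $\gamma_R=R^{-1}\iint_{Q_{2R}}(|f|^2+|g|^2)$. By \eqref{eq:L2}, the right-hand side of \eqref{eq:locen} is at most $C(R^{-1}+\gamma_R^{1/2})$. Multiplying \eqref{eq:energy} with $k=0$ by $\psi_{2R}$, and using Young's inequality and \eqref{eq:L2}, we find
\[
\gamma_R\lesssim R^{-1}\iint_{Q_{4R}}|U|^6+R^{-2}.
\]
Since $U$ is bounded, \eqref{eq:L2} shows that $\gamma_R$ is bounded. Hence $D_1+D_2$ is integrable on $(-\infty,0]\times\R^3$. If $U(t,x)\to0$ as $|t|+|x|\to\infty$, the same estimates give $\gamma_R\to0$, and $U=0$ by \eqref{eq:locen}.

Otherwise there are points $(t_n,x_n)$ tending to infinity with $\inf_n|U(t_n,x_n)|>0$. A subsequence of $U(t_n+\cdot,x_n+\cdot)$ converges locally, with all derivatives, to an ancient solution. We call it $U$ again. It satisfies $U(0,0)\ne0$ and $D_1=D_2=0$.

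In the present case $D_1$ is a perfect square. Thus, wherever $U\ne0$,
\[
\frac{\Delta U}U=\ell e^{-5\ii\pi/6}\varrho^2,\qquad \frac{\nabla U}U=\zeta\nabla\log\varrho,
\]
with a constant $\ell>0$ and $\zeta=1+\ii\sqrt3$. The second identity gives $\Delta U/U=\zeta\Delta\log\varrho+\zeta^2|\nabla\log\varrho|^2$. Dividing by $\zeta$ and taking imaginary parts, we obtain $\sqrt3\,|\nabla\log\varrho|^2=\ell\varrho^2/4$.

Consequently $y=|U(0,\cdot)|^2$ satisfies $|\nabla y|^2=(\ell/\sqrt3)\,y^3$ on $\R^3$. The field $\nabla y$ is bounded and Lipschitz, so its flow is complete. Along the trajectory through the origin we have $\dot y=(\ell/\sqrt3)\,y^3$ and $y>0$. This contradicts the boundedness of $y$.
\end{proof}

\subsection{Proof of well-posedness in the critical space}\label{sec:wp}

\subsubsection{Local well-posedness}

Here $\mu>0$ and $\nu$ are arbitrary. Write $\mathbf Pv_0=(P_\cdot v_0,P_\cdot v_0)$. By \eqref{eq:heat}, for $\tau\le1$,
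\begin{equation}\label{eq:data}
\|\mathbf Pv_0\|_{E^q_\tau}\lesssim\|v_0\|_{\cB},\qquad \|\mathbf Pv_0\|_{E^\infty_\tau}\lesssim\tau^{1/2}\|v_0\|_{L^\infty}.
\end{equation}
Since smooth functions are dense in $\cB$, we have $\|\mathbf Pv_0\|_{E^q_\tau}\to0$ as $\tau\downarrow0$ for each $v_0\in\cB$.

\begin{proposition}[Local well-posedness]\label{prop:local}
There are $\delta_0,c_0\in(0,1]$ with the following property. Let $r\in\{q,\infty\}$, $\tau\le1$ and $K\ge1+\|\bX\|_{[0,\tau]}$, and suppose that
\[
\|\mathbf Pv_0\|_{E^r_\tau}\le\delta_0/2,\qquad K^2\tau^{1/8}\le c_0.
\]
Then exactly one function $v$ satisfies \eqref{eq:v} with $\|(v,v^\sharp)\|_{E^r_\tau}\le\delta_0$, and
\begin{equation}\label{eq:error}
[\,v-P_\cdot v_0-\cI N(v)\,]_{\alpha_1}\lesssim K^2\tau^{1/8}.
\end{equation}
If $(v_0',\bX')$ satisfies the same assumptions, then
\begin{equation}\label{eq:lip}
\|(v,v^\sharp)-(v',v'^\sharp)\|_{E^r_\tau}\lesssim\|\mathbf P(v_0-v_0')\|_{E^r_\tau}+\|\bX-\bX'\|_{[0,\tau]}.
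\end{equation}
\end{proposition}

\begin{proof}
For $\bv=(v,w)\in E^r_\tau$ put $G=\cI[V\succ(Y+v)+F(v,w)]$ and
\[
\mathbf N(\bv)=(\cI N(v),\cI N(v)),\qquad \mathbf G_{\bX}(\bv)=(G,\;G-H\succ(Y+v)).
\]
The pair $\bv$ is a fixed point of $\mathbf Pv_0+\mathbf N+\mathbf G_{\bX}$ if and only if $w=v^\sharp$ and \eqref{eq:v} holds.

Let $\|\bv\|_{E^r_\tau}\le1$, and write $A_2(v,v)=A_2v^{\otimes2}$. By \eqref{eq:para} and \eqref{eq:com}, at each time,
\begin{align*}
\|N(v)\|_{L^{r/3}}&\lesssim\|v\|_{L^r}^3,\tag{i}\\
\|A_2\succ v^{\otimes2}\|_{B^{-1/2-\kappa}_{r/2}}&\lesssim K\|v\|_{L^r}^2,\tag{ii}\\
\|A_2\prec v^{\otimes2}+A_2\odot v^{\otimes2}\|_{L^{r/2}}&\lesssim K\|v\|_{L^r}\|v\|_{B^{\alpha_1}_r},\tag{iii}\\
\|A_0+A_1v+V\prec v+\com(V,H,v)\|_{B^{-1/2-\kappa}_r}&\lesssim K^2(1+\|v\|_{B^{\alpha_1}_r}),\tag{iv}\\
\|V\odot w\|_{L^r}&\lesssim K\|w\|_{B^{\alpha_2}_r},\tag{v}\\
\|V\succ(Y+v)\|_{B^{-1-\kappa}_r}&\lesssim K^2(1+\|v\|_{L^r}).\tag{vi}
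\end{align*}
By the Besov embeddings, Lemma~\ref{lem:linear} applies with the following parameters:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
&n&\beta&\eta&\sigma\\\hline
\text{(i)}&3&\frac3r&0&0\\
\text{(ii)}&2&\frac14+\frac\kappa2+\frac3{2r}&0&\frac14-\frac\kappa2\\
\text{(iii)}&2&\frac3{2r}&\frac14+\kappa&\frac14-\kappa\\
\text{(iv)}&1&\frac14+\frac\kappa2&\frac14+\kappa&\frac12-\frac{3\kappa}2\\
\text{(v)}&1&0&\frac12+\kappa&\frac12-\kappa\\
\text{(vi)}&1&\frac12+\frac\kappa2&0&\frac12-\frac\kappa2
\end{array}
\]
Since $\rho<2/3$ and $\kappa<1/18$, every row has $\eta+n\rho/2<1$, and rows (ii)--(vi) have $\sigma>1/8$. By \eqref{eq:param}, $\beta+\alpha_2/2<1$ in rows (i)--(v). Row (vi) satisfies only $\beta+\alpha_1/2<1$. This suffices for the first component of $\mathbf G_{\bX}$, and Lemma~\ref{lem:comm} handles the corresponding part of the second component.

Each term is multilinear in $(\bX,v,w)$, so the same estimates apply to differences. On the ball of radius $\delta_0\le1$ in $E^r_\tau$ we obtain
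\begin{align*}
\|\mathbf N(\bv)-\mathbf N(\bv')\|&\le C\delta_0^2\|\bv-\bv'\|,\\
\|\mathbf G_{\bX}(\bv)\|&\le CK^2\tau^{1/8},\\
\|\mathbf G_{\bX}(\bv)-\mathbf G_{\bX'}(\bv')\|&\le CK^2\tau^{1/8}\bigl(\|\bv-\bv'\|+\|\bX-\bX'\|_{[0,\tau]}\bigr).
\end{align*}
Choose $\delta_0$ and $c_0$ with $C\delta_0^2\le1/4$ and $Cc_0\le\delta_0/4$. Our map then preserves the ball and has Lipschitz constant at most $1/2$ on it. All assertions follow.
\end{proof}

\begin{lemma}[Maximal solution and instantaneous regularization]\label{lem:max}
For each $v_0\in\cB$ there is a unique maximal solution $v$, defined on an interval $[0,T_*)$, and
\[
v\in C([0,T_*);\cB)\cap C((0,T_*)\times\T^3).
\]
There are $h\in(0,1]$ and $C_0\ge1$ such that the following holds. Let $s<T_*$ and $K\ge1+\|\bX\|_{[s,s+1]}$, and suppose that $\lambda\ge\max\{\|v(s)\|_{L^\infty},C_0K^8\}$. Then $T_*\ge s+h\lambda^{-2}$, and
\[
U(t,x)=\lambda^{-1}v(s+\lambda^{-2}t,\lambda^{-1}x)
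\]
satisfies, for $0<t\le t'<h$ and $x,x'\in\R^3$,
\begin{gather}
|U(t,x)|\lesssim1,\qquad |U(t',x')-U(t,x)|\lesssim\Bigl(\frac{t'-t+|x'-x|^2}{t}\Bigr)^{\alpha_1/2},\label{eq:holder}\\
\Bigl\|U(t)-e^{ta\Delta}U(0)-\int_0^te^{(t-\theta)a\Delta}N(U(\theta))\,d\theta\Bigr\|_{L^\infty}\lesssim K^2\lambda^{-1/4}.\label{eq:approx}
\end{gather}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:local} applies with $r=q$ and small $\tau$. For $\tau'\le\tau$, its proof gives
\[
\|(v,v^\sharp)\|_{E^q_{\tau'}}\lesssim\|\mathbf Pv_0\|_{E^q_{\tau'}}+K^2\tau'^{1/8}.
\]
The right-hand side tends to zero with $\tau'$, so $v$ is a solution. By the last part of Lemma~\ref{lem:linear}, $v(t)-P_tv_0\to0$ in $\cB$ as $t\downarrow0$. For the cubic term this uses the decay just proved. At positive times, $v$ is continuous in $L^q$ and locally bounded in $B^{\alpha_1}_q$. Since $\alpha_1>3/q$, it is continuous with values in $C(\T^3)$.

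The definition of $v^\sharp$ does not involve the initial time, and $\rho>0$. Hence the restriction of a solution to a later interval is again a solution. Two solutions with the same initial value lie in the ball of Proposition~\ref{prop:local} for a short time, and so they agree for a short time. Restarting at the last time of agreement shows that they agree wherever both exist. Solutions on overlapping intervals can therefore be glued, which gives the maximal solution.

Now apply Proposition~\ref{prop:local} at time $s$, with $r=\infty$ and $\tau=h\lambda^{-2}$. By \eqref{eq:data}, its assumptions hold if $h$ is small and $C_0$ is large. The resulting pair has $E^q_{\tau'}$-norm $O(\tau'^{\rho/2})$ as $\tau'\downarrow0$. It is thus a solution in the sense of Definition~\ref{def:sol}, and it coincides with $v$. After rescaling, its bound in $E^\infty_\tau$ becomes \eqref{eq:holder}, and \eqref{eq:error} becomes \eqref{eq:approx}. Here the factor $e^{-t}$ in $P_t$ contributes only an error $O(\lambda^{-2})$.
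\end{proof}

\subsubsection{Global well-posedness}

\begin{lemma}\label{lem:decay}
Let $(\mu,\nu)\in\mathscr G$. There is $L\ge C_0$ such that the following holds for every enhanced noise and every maximal solution. Suppose that $[t-L\lambda^{-2},t]\subset(0,T_*)$, that $|v|\le\lambda$ on this interval, and that
\[
\lambda\ge LK^8,\qquad K=1+\|\bX\|_{[t-L\lambda^{-2},\,t+1]}.
\]
Then $\|v(t)\|_{L^\infty}\le\lambda/4$.
\end{lemma}

\begin{proof}
Otherwise, for each large integer $n$ there is a counterexample $(\bX_n,v_n,t_n,\lambda_n)$ with $L=n$. Choose $x_n$ with $|v_n(t_n,x_n)|>\lambda_n/4$, and put
\[
U_n(t,x)=\lambda_n^{-1}v_n(t_n+\lambda_n^{-2}t,\,x_n+\lambda_n^{-1}x).
\]
Then $|U_n|\le1$ on $[-n,0]\times\R^3$ and $|U_n(0,0)|>1/4$. Lemma~\ref{lem:max} applies from every starting time in $[t_n-n\lambda_n^{-2},t_n]$. By \eqref{eq:holder}, a subsequence of $(U_n)$ converges locally uniformly on $(-\infty,0]\times\R^3$ to some $U$.

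The error in \eqref{eq:approx} is $O(n^{-1/4})$. By dominated convergence, $U$ satisfies the Duhamel formula for \eqref{eq:det} on every interval of length less than $h$. Thus $U$ is an ancient solution with $U(0,0)\ne0$, a contradiction.
\end{proof}

\begin{proposition}[Universal bound]\label{prop:bound}
Let $(\mu,\nu)\in\mathscr G$. For every enhanced noise and every $v_0\in\cB$ we have $T_*=\infty$, and
\begin{equation}\label{eq:bound}
\|v(t)\|_{L^\infty}\lesssim t^{-1/2}+\bigl(1+\|\bX\|_{[(t-1)_+,\,t+1]}\bigr)^8,\qquad t>0.
\end{equation}
If $\|v_0\|_{L^\infty}$, $\|v_0'\|_{L^\infty}$, $\|\bX\|_{[0,2]}$ and $\|\bX'\|_{[0,2]}$ are at most $M$, then
\begin{equation}\label{eq:stab}
\sup_{t\le1}\|v(t)-v'(t)\|_{L^\infty}\le C_M\bigl(\|v_0-v_0'\|_{L^\infty}+\|\bX-\bX'\|_{[0,2]}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\in(0,T_*)$ and $s\in((t-1)_+,t)$, and put $K=1+\|\bX\|_{[(t-1)_+,t+1]}$. Let $t_1$ be a point where
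\[
A=\max_{s\le t'\le t}(t'-s)^{1/2}\|v(t')\|_{L^\infty}
\]
is attained. We may assume that $A>0$. Put $\lambda=2\|v(t_1)\|_{L^\infty}$. Then $|v|\le\lambda$ on $[s+(t_1-s)/4,\,t_1]$, an interval of length $3A^2\lambda^{-2}$.

The conclusion of Lemma~\ref{lem:decay} fails at $t_1$. Hence $3A^2<L$ or $\lambda<LK^8$. In both cases
\[
\|v(t)\|_{L^\infty}\le(t-s)^{-1/2}A\le L^{1/2}(t-s)^{-1/2}+LK^8.
\]
Letting $s\downarrow(t-1)_+$ gives \eqref{eq:bound} for $t<T_*$. If $T_*$ were finite, $v$ would be bounded near $T_*$. This contradicts the lower bound on $T_*-s$ in Lemma~\ref{lem:max}.

Under the assumptions of \eqref{eq:stab}, both solutions are bounded on $[0,1]$ by a constant $\Lambda\ge C_0(1+M)^8$ depending only on $M$. This follows from \eqref{eq:holder} for short times and from \eqref{eq:bound} afterwards. It remains to apply \eqref{eq:lip} with $r=\infty$ on consecutive intervals of length $h\Lambda^{-2}$.
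\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:max} and Proposition~\ref{prop:bound} to each realization of the noise in \eqref{eq:Xconv}. Since $X+Y$ is continuous in $\cC^{-1/2-\kappa}\hookrightarrow\cB$, this gives existence, uniqueness, the stated regularity and \eqref{eq:main}. The moment bound follows from \eqref{eq:Xconv} and stationarity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
Proposition~\ref{prop:bound} applies to $\bX_\e$, so $u_\e$ is global. In view of \eqref{eq:Xconv}, it suffices to show that $(v_0,\bX)\mapsto v\in C([0,T];\cB)$ is continuous.

Let $v_0^n\to v_0$ in $\cB$, and let $\bX^n\to\bX$ on compact intervals. By \eqref{eq:data}, Proposition~\ref{prop:local} applies with $r=q$ and a common $\tau$ for all large $n$. By \eqref{eq:lip}, the solutions converge in $E^q_\tau$. The last part of Lemma~\ref{lem:linear}, applied to the differences of the terms (i)--(vi), gives convergence in $C([0,\tau];\cB)$. Also $v^n(\tau)\to v(\tau)$ in $B^{\alpha_1}_q\hookrightarrow L^\infty$. Repeated use of \eqref{eq:stab} gives uniform convergence on $[\tau,T]\times\T^3$.
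\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose that, for some enhanced noise, all solutions satisfy $\|v(t)\|_{L^\infty}\le Mt^{-1/2}$ for $t<1\wedge T_*$. Lemma~\ref{lem:max} then gives $T_*\ge1$. Let $U$ be an ancient solution, scaled so that $|U|\le1$, and fix $s<t_0\le0$.

Choose $v_0^n\in C(\T^3)$ with $|v_0^n|\le n$ and $v^n_0(x)=nU(s,nx)$ for $|x|\le1/4$. By \eqref{eq:holder} and our assumption, $|v^n|\le M'n$ on $[0,1)$ for large $n$, with $M'$ independent of $n$. Apply Lemma~\ref{lem:max} with $\lambda=M'n$. As in the proof of Lemma~\ref{lem:decay}, a subsequence of $n^{-1}v^n(n^{-2}t,n^{-1}x)$ converges to a bounded mild solution of \eqref{eq:det} with initial value $U(s)$.

Bounded mild solutions are unique by Gronwall's lemma, so the limit equals $U(s+\cdot)$ on $[0,t_0-s]$. It follows that $|U(t_0)|\le M(t_0-s)^{-1/2}$. Letting $s\to-\infty$ gives $U=0$. Hence $(\mu,\nu)\in\mathscr G$.
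\end{proof}

\subsection{Proof of exponential mixing}\label{sec:mix}

We compensate a change of the initial value by a shift of the noise, an idea used for singular equations in \cite{HM18}. As in \cite{TW18}, the universal bound makes the resulting estimate uniform in the data.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $\cP^\e_t$ be the Markov semigroup of \eqref{eq:reg}. By Corollary~\ref{cor:conv}, $\cP_tG$ is continuous for $G\in C_b(\cB)$, and $\cP^\e_tG(y_\e)\to\cP_tG(y)$ whenever $y_\e\to y$ in $\cB$. We can therefore pass to the limit in $\cP^\e_{t+s}G(u_0)=\E\,\cP^\e_tG(u_\e(s))$. Thus $(\cP_t)$ is a Feller semigroup.

\medskip\noindent\emph{Step 1: a force that joins two solutions.}
Let $u_\e$ and $u'_\e$ solve \eqref{eq:reg} with deterministic data $u_0$ and $u_0'$. For $\theta\in[0,1]$, let $u^\theta$ solve \eqref{eq:reg} on $[1,\infty)$ with
\[
u^\theta(1)=\theta u_\e(1)+(1-\theta)u_\e'(1).
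\]
Since $u^\theta-X_\e$ solves a classical semilinear equation, $\theta\mapsto u^\theta$ is of class $C^1$ with values in $C([1,2]\times\T^3)$.

Fix a smooth $\Theta\colon\R\to[0,1]$ with $\Theta(t)=0$ for $t\le1$ and $\Theta(t)=1$ for $t\ge2$. Put $\tilde u=u'_\e$ on $[0,1]$ and $\tilde u(t)=u^{\Theta(t)}(t)$ for $t\ge1$. Then $\tilde u(2)=u_\e(2)$. By the chain rule, $\tilde u$ solves \eqref{eq:reg} with the additional force
\[
g(t)=\Theta'(t)\,\partial_\theta u^\theta(t)\big|_{\theta=\Theta(t)}.
\]
This force is continuous, adapted, and supported in $[1,2]$.

By \eqref{eq:Xconv}, there is $M$ such that $\Omega_\e=\{\|\bX_\e\|_{[0,3]}\le M\}$ has probability at least $1/2$ for all small $\e$. On $\Omega_\e$, the bound \eqref{eq:bound} at time one and \eqref{eq:stab} on $[1,2]$ give $|g|\le M'$. Here $M'$ is deterministic and independent of $\e$, $u_0$ and $u_0'$, as are the constants below.

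\medskip\noindent\emph{Step 2: change of measure.}
Put $\hat g(t)=g(t)\min\{1,M'/\|g(t)\|_{L^\infty}\}$. Let $\hat u$ solve \eqref{eq:reg} with initial value $u_0'$ and with $\xi+\hat g$ in place of $\xi$. An additional force only changes the coefficient $A_0$, so $\hat u$ is global.

On $\Omega_\e$, the enhanced noises that correspond to $\tilde u$ and $\hat u$ differ by $g-\chi(\e D)g$ in this coefficient. Since $\|g-\chi(\e D)g\|_{\cC^{-1/2}}\lesssim\e^{1/2}\|g\|_{L^\infty}$, estimate \eqref{eq:stab} yields
\[
\|\hat u(2)-u_\e(2)\|_{L^\infty}\le C\e^{1/2}\qquad\text{on }\Omega_\e.
\]
By Girsanov's theorem, $\xi+\hat g$ is a white noise under a probability measure $\mathbb Q$ with $\E_{\mathbb Q}[(d\mathbb P/d\mathbb Q)^2]\le C_1^2$. For Lipschitz $G\colon\cB\to[0,1]$, the Cauchy--Schwarz inequality gives $\E G(\hat u(2))\le C_1(\cP^\e_2G(u_0'))^{1/2}$. Therefore
\[
\cP^\e_2G(u_0)\le\tfrac12+C\operatorname{Lip}(G)\,\e^{1/2}+C_1\bigl(\cP^\e_2G(u_0')\bigr)^{1/2}.
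\]

\medskip\noindent\emph{Step 3: contraction in total variation.}
Let $\e\downarrow0$, and then approximate an indicator function by Lipschitz functions in $L^1(\cP_2(u_0,\cdot)+\cP_2(u_0',\cdot))$. For every Borel set $A$ we obtain
\[
\cP_2(u_0,A)\le\tfrac12+C_1\cP_2(u_0',A)^{1/2}.
\]
Choose $\delta>0$ with $\delta+C_1\delta^{1/2}<1/2$. By distinguishing whether $\cP_2(u_0',A)$ exceeds $\delta$, we see that
\[
\cP_2(u_0,A)-\cP_2(u_0',A)\le1-\delta\qquad\text{for all }u_0,\ u_0'\text{ and }A.
\]
Hence $\cP_2$ contracts the total variation distance between probability measures by the factor $1-\delta$. It has a unique fixed point $\pi$. Since $\cP_t$ commutes with $\cP_2$, the measure $\pi$ is invariant under every $\cP_t$. Iterating the contraction gives the exponential bound.
\end{proof}

\end{document}
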